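\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\ONF}{\operatorname{ONF}}
\newcommand{\OND}{\operatorname{OND}}
\newcommand{\ONR}{\operatorname{ONR}}
\newcommand{\Cost}{\operatorname{Cost}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\framed}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\par\medskip}

\title{Set Cover with Delay -- Tight Bounds for Clairvoyant Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

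\begin{document}
\maketitle

\begin{abstract}
Azar, Chiplunkar, Kutten and Touitou gave a non-clairvoyant $O(\log n\log m)$-competitive algorithm for set cover with delay (SCD), where $n$ is the number of elements and $m$ is the number of sets. They left open how much a clairvoyant algorithm can gain. We prove lower bounds of $\Omega(\log n)$ and $\Omega(\log m)$ for randomized clairvoyant algorithms. This removes the $\log\log$ factors from the best previous bounds, due to Touitou, and matches the known $O(\log m)$ upper bound, which takes exponential time. For clairvoyant algorithms that run in polynomial time, we prove a tight lower bound of $\Omega(\log n\log m)$, unless $\NP\subseteq\BPP$.

We also improve the upper bound. Suppose that every element is in at most $k$ sets and every set has at most $\Delta$ elements. We give a deterministic $O(\log k\log\Delta)$-competitive algorithm and a randomized $O(\ell\log(2\Delta/\ell))$-competitive algorithm, where $\ell=\min\{\Delta,\log 2k\}$. Both are non-clairvoyant. Unless $\NP\subseteq\BPP$, the second ratio is optimal among polynomial-time algorithms, clairvoyant or not, whenever $k\ge\Delta^{\Omega(1)}$.
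\end{abstract}

\section{Introduction}

An online algorithm for a problem with delay pays both for serving requests and for keeping them waiting. A \emph{clairvoyant} algorithm learns the entire delay function of a request when the request is released. A \emph{non-clairvoyant} algorithm sees the delay only as it accrues. A basic question about any such problem is how much the extra knowledge is worth.

We study this question for set cover with delay (SCD). The algorithm is given $n$ elements and $m$ sets with costs, where each element is in at most $k$ sets. Requests on elements arrive over time. A purchase of a set serves the requests that are waiting on its elements at that moment, and has no effect on later ones.

Carrasco \textit{et al.} \cite{CPSV} gave a clairvoyant $O(\log N)$-competitive algorithm for inputs of $N$ requests. Azar, Chiplunkar, Kutten and Touitou \cite{ACKT} then gave a randomized, polynomial-time, non-clairvoyant algorithm with ratio $O(\log k\log n)$, which Le, Umboh and Xie \cite{LUX} later derandomized. The paper \cite{ACKT} also proves lower bounds of $\Omega(\sqrt{\log n})$ and $\Omega(\sqrt{\log m})$ for clairvoyant algorithms. Its authors conjectured that for $m=\Theta(n)$ the true gap between the two settings is quadratic, rather than the quartic gap left by their bounds.

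Two later results narrowed the range for clairvoyant algorithms. The framework of Azar and Touitou \cite{AT}, run with an exact offline solver, is $O(\log m)$-competitive. Touitou \cite{Tou21} raised the lower bounds to $\Omega(\log n/\log\log n)$ and $\Omega(\log m/\log\log m)$. The exact order of the ratio remained open. In polynomial time the gap was larger: for $m=\Theta(n)$, the best upper bound was $O(\log^2n)$, and the best lower bound we know of was the $\Omega(\log n)$ inherited from offline set cover \cite{DS}.

In this paper, we close both gaps. When $n$ and $m$ are polynomially related, the optimal clairvoyant ratio is $\Theta(\log n)$, the square root of the non-clairvoyant guarantee. In polynomial time it is $\Theta(\log^2 n)$, unless $\NP\subseteq\BPP$, so clairvoyance saves only a constant factor. We also remove the dependence on $n$ from the non-clairvoyant guarantee.

\subsection{Our Results}

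Let $\Delta\le n$ be an upper bound on the size of a set. All logarithms are in base $2$ unless written as $\ln$. We define
\[
\ell=\min\{\Delta,\log 2k\},\qquad \rho(k,\Delta)=\ell\cdot\log\frac{2\Delta}{\ell}.
\]
Note that $\rho(k,\Delta)\le\min\{2\Delta,\ \log 2k\cdot\log2\Delta\}$. We prove the following.

\begin{enumerate}
\item A deterministic $O(\log k\log\Delta)$-competitive algorithm and a randomized $O(\rho(k,\Delta))$-competitive algorithm, both non-clairvoyant (Theorems \ref{thm:det} and \ref{thm:rand}). These improve on the $O(\log k\log n)$ of \cite{ACKT,LUX}.

\item Unconditional lower bounds of $\Omega(\log n)$, $\Omega(\log m)$, $\Omega(\log k)$ and $\Omega(\Delta)$ for randomized \textbf{clairvoyant} algorithms (Theorem \ref{thm:lb}). They hold for unit costs, for deadlines, and for fractional algorithms. The bound in $m$ is matched by \cite{AT}, and hence so is the bound in $n$ when $m$ is polynomial in $n$. The bound in $\Delta$ is matched by our randomized algorithm. The bound in $k$ shows that the $O(\log k)$-competitive fractional algorithm of \cite{ACKT} is optimal even among clairvoyant algorithms.

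\item Lower bounds for randomized \textbf{polynomial-time clairvoyant} algorithms, assuming $\NP\not\subseteq\BPP$. The first is $\Omega(\log n\log m)$ (Theorem \ref{thm:nm}). The second is $\Omega(\rho(k,\Delta))$ for all $k\ge\Delta^{\varepsilon}$, where $\varepsilon>0$ is any constant (Theorem \ref{thm:kd}). Thus our randomized algorithm is optimal throughout this range, and our deterministic algorithm is optimal for $\Delta^\varepsilon\le k\le2^{\Delta^{1-\varepsilon}}$.
\end{enumerate}

As a consequence, we obtain tight bounds for node-weighted Steiner tree with deadlines or delay, both with and without a limit on running time (Corollary \ref{cor:nd}).

\begin{rem}
We do not determine the polynomial-time ratio when $k$ is subpolynomial in $\Delta$. We also leave open whether an integral clairvoyant algorithm with unlimited computation can be $O(\log k)$-competitive.
\end{rem}

\subsection{Our Techniques}

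Both algorithms round the fractional algorithm of \cite{ACKT}. The \textbf{deterministic rounding} gives each element a potential, which is exponential in the fractional coverage the element has received since it was last covered integrally. A set is bought once the potentials of its elements can pay for it. Exponential potentials on elements go back to Alon \textit{et al.} \cite{AAABN}. Here they are weighted by cost and compared within a single set, so only $\Delta$ enters the analysis.

The \textbf{randomized rounding} combines random purchases with backup purchases, as in \cite{ACKT}. We time the backups by a separate counter for each element, as in the TCP acknowledgment algorithm of \cite{DGS}. Performing all the backups would cost $O(\Delta)$ times the optimum. It therefore suffices that each is needed with probability $\ell/\Delta$.

The main contribution is the \textbf{unconditional lower bound}. In the classic binary-tree argument for online set cover, the adversary hides a leaf and reveals the path to it one bit at a time. Each bit makes half of the algorithm's purchases useless. Against a clairvoyant algorithm, the requests on the path must be released together with their deadlines, which gives the leaf away. We hide the path by releasing requests on \emph{all} candidate paths. The optimum must then serve these decoys as well, and the difficulty is to make this free.

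To do so, we interleave $2^L$ copies of the game, whose hidden leaves form a random permutation of $\{0,1\}^L$. Every decoy of one copy is served by the purchase that the optimum makes for a later copy. In contrast, a purchase of the algorithm can help with the true path of at most one copy. Our elements are the subcubes of $\{0,1\}^L$, which is one way to view the recursive universe of \cite{ACKT}; the sets, the requests and the analysis are different. Each dimension adds a constant to the ratio, and multiplies the size of the instance by only a constant.

For the \textbf{polynomial-time lower bounds}, we replace every request by a copy of a hard offline instance. This is the product idea that Korman \cite{Kor} used for online set cover. It can be applied here because our lower bound holds for fractional algorithms and uses only $2^{O(L)}$ requests.

\subsection{Other Related Work}

Classic online set cover has an $O(\log n\log m)$-competitive algorithm \cite{AAABN}; see \cite{BN} for refinements. For that problem, randomized rounding with a loss of $O(\log\Delta)$ is known \cite{BCN}. Korman \cite{Kor} proved an $\Omega(\log n\log m)$ lower bound for polynomial-time algorithms, assuming $\NP\not\subseteq\BPP$. It was transferred to non-clairvoyant SCD in \cite{ACKT}, by a reduction that relies on hiding the deadlines. Unconditional lower bounds for randomized online set cover were recently given by Doron-Arad and Naor \cite{DN} and by Levin \cite{Lev}. They do not apply to clairvoyant SCD, where the ratio $O(\log m)$ is achievable.

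Non-clairvoyant network design with delay is studied in \cite{LUX,Tou23}. A covering model in which each service pays only its maximum waiting time is studied in \cite{LRL}.

\subsection*{Paper Organization}

Section \ref{sec:prelim} fixes the model. Section \ref{sec:alg} presents the two algorithms. Section \ref{sec:lb} proves the unconditional lower bound, and Section \ref{sec:poly} proves the lower bounds for polynomial time. Section \ref{sec:nd} applies them to network design.

\section{Preliminaries}\label{sec:prelim}

The set system and the costs $c(S)\ge1$ are known in advance, and every element belongs to some set. The \emph{frequency} of an element is the number of sets containing it. An input is a finite collection of requests. A request $q$ has an element, a release time $r_q\ge0$, and a continuous momentary delay function $d_q(t)\ge0$. If $q$ is served at time $\tau\le\infty$, its delay cost is $\int_{r_q}^{\tau}d_q(t)\diff t$. At any instant, releases precede purchases. In the \emph{deadline} variant there is no delay cost, and each request must be served by a given time.

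We write $\Cost^p$ and $\Cost^d$ for the buying and delay costs of an algorithm, and $\OPT$ for the cost of the optimal integral solution. Randomized algorithms face an oblivious adversary.

A \emph{fractional} algorithm may buy any nonnegative amount of a set, at proportional cost. Let $\gamma_q(t)$ be the total amount, bought during $[r_q,t]$, of sets that contain the element of $q$. The algorithm pays momentary delay $d_q(t)\cdot\max\{0,1-\gamma_q(t)\}$ for $q$. We use the following result.

\begin{thm}[{\cite[Section 3]{ACKT}}]\label{thm:onf}
There is a deterministic non-clairvoyant fractional algorithm $\ONF$, which buys each set $S$ at a rate $x_S(t)\ge0$, such that
\[
\Cost^d_{\ONF}\le\OPT\qquad\text{and}\qquad\Cost^p_{\ONF}\le2\ln(1+k)\cdot\OPT.
\]
\end{thm}

Like $\ONF$, our algorithms are described in continuous time. They add only counters and timers to $\ONF$, and run in polynomial time in the same sense as the algorithm of \cite{ACKT}. In our lower bounds all release times are integers. There we only assume of a polynomial-time algorithm that its purchases in each unit of time can be computed in time polynomial in the input so far.

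\section{Non-Clairvoyant Algorithms for SCD by Rounding}\label{sec:alg}

Both algorithms of this section simulate $\ONF$, and $\gamma_q$ always refers to $\ONF$. For an element $e$, let $S_e$ be a cheapest set containing $e$, and let $c_e=c(S_e)$. Define
\[
y_e(t_1,t_2)=\sum_{S\ni e}\int_{t_1}^{t_2}x_S(t)\diff t.
\]
Let $w_e(t)=y_e(\tau,t)$, where $\tau$ is the last time at which the rounding algorithm bought a set containing $e$, or $0$ if there is no such time. A request on $e$ that is still pending was not released before $\tau$. Hence
\begin{equation}\label{eq:pending}
\gamma_q(t)\le w_e(t)\qquad\text{for every request $q$ on $e$ that is pending at time $t$.}
\end{equation}
Also note that while $\gamma_q(t)\le\frac12$, the momentary delay $d_q(t)$ is at most twice what $\ONF$ pays for $q$.

\subsection{Deterministic Rounding}

\textbf{Description of the algorithm.} The algorithm $\OND$ is the following.

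\framed{
\begin{enumerate}
\item For every element $e$, maintain the potential
\[
\varphi_e(t)=\frac{c_e}{\Delta}\left((1+\Delta)^{2w_e(t)}-1\right).
\]
\item Whenever a set $S$ has $\sum_{e\in S}\varphi_e(t)\ge c(S)$, buy $S$. This resets $w_e$ and $\varphi_e$ to $0$ for all $e\in S$.
\end{enumerate}}

The potential is scaled so that an element with $w_e=\frac12$ can pay for $S_e$ alone. On the other hand, no set holds more potential than its cost, and this limits the growth of the total potential.

\begin{thm}\label{thm:det}
$\OND$ is $\left(8\ln(1+k)\ln(1+\Delta)+2\right)$-competitive.
\end{thm}

The potentials start at $0$, change continuously between purchases, and do not increase at a purchase. Thus, at all times,
\begin{equation}\label{eq:inv}
\sum_{e\in S}\varphi_e(t)\le c(S)\qquad\text{for every set }S.
\end{equation}

\begin{lem}\label{lem:detdelay}
$\Cost^d_{\OND}\le2\Cost^d_{\ONF}$.
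\end{lem}
\begin{proof}
Applying \eqref{eq:inv} to $S_e$ gives $\varphi_e(t)\le c_e$, which is equivalent to $w_e(t)\le\frac12$. By \eqref{eq:pending}, every pending request has $\gamma_q(t)\le\frac12$.
\end{proof}

\begin{lem}\label{lem:detbuy}
$\Cost^p_{\OND}\le4\ln(1+\Delta)\cdot\Cost^p_{\ONF}$.
\end{lem}
\begin{proof}
Let $\Phi=\sum_e\varphi_e$ and $\beta=2\ln(1+\Delta)$. Between purchases, $\varphi_e$ grows at rate $\beta(\varphi_e+c_e/\Delta)\sum_{S\ni e}x_S$. Therefore
\[
\frac{\mathrm d\Phi}{\mathrm dt}=\beta\sum_Sx_S(t)\sum_{e\in S}\left(\varphi_e(t)+\frac{c_e}{\Delta}\right)\le2\beta\sum_Sc(S)\,x_S(t).
\]
The inequality uses \eqref{eq:inv}, $|S|\le\Delta$, and $c_e\le c(S)$ for $e\in S$. The total increase of $\Phi$ is thus at most $2\beta\Cost^p_{\ONF}$. A purchase of $S$ decreases $\Phi$ by at least $c(S)$. Since $\Phi$ starts at $0$ and is nonnegative, the lemma follows. In particular, the number of purchases is finite.
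\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Add the bounds of Lemmas \ref{lem:detdelay} and \ref{lem:detbuy}, and apply Theorem \ref{thm:onf}.
\end{proof}

\subsection{Randomized Rounding}

For every element $e$ we simulate a virtual algorithm $V_e$, which sees only the requests on $e$. It counts the delay of its own pending requests. When the counter reaches $c_e$, it serves them all and resets the counter. The simulation ignores all real purchases. Let $Z_e$ be the total delay of $V_e$, so that $V_e$ makes at most $Z_e/c_e$ services.

A service of $V_e$ at time $v$ creates up to two \emph{checkpoints} for $e$. One is $v$ itself. The other is the first time $v'$ with $y_e(v,v')=\frac14$, if there is one. Checkpoints are recognized online, and are determined by the input.

\textbf{Description of the algorithm.} Let $\lambda=4\ln(\Delta/\ell)\ge0$. The algorithm $\ONR$ is the following.

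\framed{
\begin{enumerate}
\item (Random purchases.) Independently for each set $S$, buy $S$ at the points of a Poisson process of intensity $\lambda x_S(t)$.
\item (Backup purchases.) At every checkpoint $t$ of an element $e$, buy $S_e$ if $w_e(t)\ge\frac14$.
\end{enumerate}}

\begin{thm}\label{thm:rand}
$\ONR$ is $O(\rho(k,\Delta))$-competitive.
\end{thm}

\begin{lem}\label{lem:virtual}
$\sum_eZ_e\le\Delta\cdot\OPT$.
\end{lem}
\begin{proof}
The services of $V_e$ divide time into phases, where a phase includes the service that ends it. In one phase $V_e$ incurs delay at most $c_e$, all on requests released in that phase. If the optimum buys a set $S\ni e$ during the phase, charge this delay to that purchase, whose cost is $c(S)\ge c_e$. Otherwise, the optimum incurs the same delay on the same requests, and we charge it there. Each purchase is charged by at most $\Delta$ phases, and each unit of delay at most once.
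\end{proof}

\begin{lem}\label{lem:prob}
For every element $e$ and fixed time $t$, we have $\Pr[w_e(t)\ge\frac14]\le\ell/\Delta$.
\end{lem}
\begin{proof}
If $y_e(0,t)<\frac14$, the event is impossible. Otherwise, let $t_0$ be the latest time with $y_e(t_0,t)=\frac14$. The event implies that no set containing $e$ is randomly purchased in $(t_0,t)$. The number of such purchases is Poisson with mean $\lambda/4$, and so it is zero with probability $\exp(-\lambda/4)=\ell/\Delta$.
\end{proof}

\begin{lem}\label{lem:randdelay}
$\E[\Cost^d_{\ONR}]\le2\Cost^d_{\ONF}+\frac{\ell}{\Delta}\sum_eZ_e$.
\end{lem}
\begin{proof}
Fix a request $q$ on $e$, which $V_e$ serves at time $v\le\infty$, and a time $t\ge r_q$. There are three cases, and the input determines which one holds.

If $\gamma_q(t)\le\frac12$, the momentary delay of $q$ in $\ONR$ is at most twice that in $\ONF$.

If $\gamma_q(t)>\frac12$ and $t\le v$, then $V_e$ pays $d_q(t)$. By \eqref{eq:pending} and Lemma \ref{lem:prob}, $\ONR$ pays it with probability at most $\ell/\Delta$.

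If $\gamma_q(t)>\frac12$ and $t>v$, we claim that $q$ is no longer pending. If $\gamma_q(v)\ge\frac14$, then by \eqref{eq:pending} the request is served at the checkpoint $v$ at the latest. Otherwise $y_e(v,t)>\frac14$, so the checkpoint $v'$ exists and precedes $t$. Since $\gamma_q(v')\ge\frac14$, the request is served at $v'$ at the latest.

Integrating over $t$ and summing over $q$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rand}]
The random purchases have expected cost $\lambda\Cost^p_{\ONF}$. An element $e$ has at most $2Z_e/c_e$ checkpoints. By Lemma \ref{lem:prob}, the backup purchases therefore have expected cost at most $\frac{2\ell}{\Delta}\sum_eZ_e$. With Lemmas \ref{lem:virtual} and \ref{lem:randdelay} and Theorem \ref{thm:onf}, the expected total cost is at most
\[
\left(8\ln(1+k)\ln\frac{\Delta}{\ell}+3\ell+2\right)\cdot\OPT.
\]
If $\ell=\Delta$, the first term is zero. Otherwise $\ln(1+k)\le\log2k=\ell$. In both cases the ratio is $O(\rho(k,\Delta))$.
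\end{proof}

\section{Lower Bounds for Clairvoyant SCD}\label{sec:lb}

In this section, we prove the following theorem.

\begin{thm}\label{thm:lb}
For every integer $L\ge0$, there is a unit-cost set system with
\[
n=3^L,\qquad m=4^L,\qquad k\le2^L,\qquad\Delta\le L+1,
\]
on which every randomized clairvoyant algorithm, integral or fractional, has competitive ratio at least $1+L/4$. This holds both for delay and for deadlines, on inputs of at most $(L+1)3^L$ requests.
\end{thm}

We construct a random instance $I_L$, in which only the requests are random.

\subsubsection*{Universe of $I_L$:}

A \emph{subcube} is a string $Q\in\{0,1,*\}^L$. We identify it with the set of points $z\in\{0,1\}^L$ that agree with $Q$ wherever $Q$ has no star. For a subcube $A$, a point $z\in A$ and $0\le i\le L$, define
\[
Q_i(A,z)=(z_1,\dots,z_i,A_{i+1},\dots,A_L).
\]
These subcubes form a chain $A=Q_0(A,z)\supseteq\dots\supseteq Q_L(A,z)=\{z\}$.
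\begin{itemize}
\item The elements of $I_L$ are the $3^L$ subcubes.
\item For each of the $4^L$ pairs $(A,z)$ with $z\in A$, there is a set $T(A,z)=\{Q_i(A,z)\mid0\le i\le L\}$ of cost $1$. We call $z$ the \emph{label} of this set.
\end{itemize}
Note that if a set contains the element $Q$, then its label is a point of $Q$.

\begin{prop}\label{prop:params}
Every set has at most $L+1$ elements, and every element is in at least one and at most $2^L$ sets.
\end{prop}
\begin{proof}
The first claim is immediate, and $Q\in T(Q,z)$ for any $z\in Q$. Now suppose that $Q=Q_i(A,z)$. Let $p$ be the position of the first star of $Q$, or $L+1$ if there is none, so that $i<p$. For $j<p$ we have $z_j=Q_j$ and $A_j\in\{Q_j,*\}$. For $j\ge p$ we have $A_j=Q_j$ and $z_j\in\{0,1\}$. Thus there are at most two options for each pair $(A_j,z_j)$.
\end{proof}

\subsubsection*{Requests of $I_L$:}

For $t\in\{0,\dots,2^L-1\}$, \emph{step} $t$ is the time interval $[t,t+1)$. Let $t_1,\dots,t_L$ be the binary digits of $t$, with $t_1$ the least significant.

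For $0\le i\le L$, the \emph{window} $W_i(t)$ consists of the $2^i$ consecutive steps that agree with $t$ in all digits above $i$. We call $i$ its level, and denote its last step by $f_i(t)$. For $i\ge1$, the step $t$ is in the first half of $W_i(t)$ if and only if $t_i=0$.

For every window $W$ of level at least $1$, draw an independent uniform bit $b(W)$. For each step $t$, define a point $\pi(t)$ and a subcube $A(t)\ni\pi(t)$ by
\[
\pi(t)_i=b(W_i(t))\oplus t_i,\qquad\qquad
A(t)_i=\begin{cases}*&\text{if }t_i=0,\\ \pi(t)_i&\text{if }t_i=1.\end{cases}
\]
The point $\pi(t)$ is the label of the set that the optimum will buy in step $t$. The subcube $A(t)$ is what the algorithm knows about this point in that step.

\framed{At every time $t\in\{0,\dots,2^L-1\}$, for every $i\in\{0,\dots,L\}$:

\quad Release one request on each distinct element $Q_i(A(t),z)$ with $z\in A(t)$.

\quad These requests are \emph{due} in step $f_i(t)$.}

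In the deadline variant, a request that is due in step $f$ has deadline $f+\frac12$. In the delay variant, its momentary delay at time $\tau$ is $8\max\{0,\tau-f-\frac12\}$. It thus accumulates no delay until time $f+\frac12$, and delay $1$ by time $f+1$. The number of requests is at most $(L+1)\sum_t|A(t)|=(L+1)3^L$.

For example, let $L=1$. In step $0$ the element $*$ is requested and is due at once, while the elements $0$ and $1$ are requested and are due in step $1$. In step $1$ one of the elements $0,1$, chosen at random, is requested again. The optimum buys two sets. An algorithm that guesses wrong in step $0$ buys three.

We record three properties of the construction.

\begin{prop}\label{prop:basic}\leavevmode
\begin{enumerate}
\item[(a)] If $j$ is the highest digit in which $t$ and $t'$ differ, then $\pi(t)_j\ne\pi(t')_j$.
\item[(b)] If $t'\in W_i(t)$, then $A(t')_j=A(t)_j$ for all $j>i$.
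\item[(c)] The requests released before the second half of a window $W$, including their due steps, do not depend on $b(W)$.
\end{enumerate}
\end{prop}
\begin{proof}
In (a), we have $W_j(t)=W_j(t')$ and $t_j\ne t'_j$. In (b), we have $W_j(t)=W_j(t')$ and $t_j=t'_j$. For (c), the requests of step $u$ are determined by $u$ and $A(u)$, and $A(u)$ involves $b(W)$ only if $u$ is in the second half of $W$.
\end{proof}

\subsection{Analysis of the Lower Bound}

We first show that the optimum needs only one set per step.

\begin{lem}\label{lem:opt}
Buying $T(A(t),\pi(t))$ at every time $t\in\{0,\dots,2^L-1\}$ serves each request by the start of its due step. Hence $\OPT\le2^L$.
\end{lem}
\begin{proof}
Consider a request on $Q_i(A(t),z)$, where $z\in A(t)$, released at time $t$ and due in step $f_i(t)$. By Proposition \ref{prop:basic}(a), the map $t'\mapsto(\pi(t')_1,\dots,\pi(t')_i)$ is injective on $W_i(t)$. Since $|W_i(t)|=2^i$, some $t'\in W_i(t)$ is mapped to $(z_1,\dots,z_i)$. By Proposition \ref{prop:basic}(b),
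\[
Q_i(A(t),z)=Q_i(A(t'),\pi(t'))\in T(A(t'),\pi(t')).
\]
We have $t'\le f_i(t)$, and it remains to check that $t'\ge t$. Suppose that $t'<t$, and let $j\le i$ be the highest digit in which they differ. Then $t_j=1$, and so $\pi(t')_j=z_j=A(t)_j=\pi(t)_j$. This contradicts Proposition \ref{prop:basic}(a).
\end{proof}

We now turn to the algorithm. Call an algorithm \emph{punctual} if, for every request released in step $t$ and due in step $f$, it buys in steps $t,\dots,f$ a total amount of at least $1$ of sets containing the requested element. Every algorithm for deadlines is punctual.

\begin{lem}\label{lem:punctual}
Every online algorithm for the delay variant can be turned into a punctual online algorithm whose buying cost is at most the total cost of the original. The conversion preserves integrality and polynomial running time.
\end{lem}
\begin{proof}
Simulate the original algorithm and copy its purchases. Suppose that for some request it buys a total amount of only $\gamma<1$ in steps $t,\dots,f$. It then pays delay at least $1-\gamma$ for this request by time $f+1$. We buy an additional amount $1-\gamma$ of a set containing the element, at the end of step $f$. This is online, since no request is released between times $f$ and $f+1$. If the original algorithm is integral, then $\gamma=0$.
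\end{proof}

Fix a punctual algorithm, which we may assume has finite expected cost. Let $X(u,z)$ be the total amount of sets with label $z$ that it buys in step $u$. For a collection $R$ of pairs $(u,z)$, let $X(R)$ be the sum of $X$ over $R$. For a step $t$ and $0\le i\le L$, define
\[
C_i(t)=Q_i(A(t),\pi(t)),\qquad R_i(t)=\{(u,z)\mid t\le u\le f_i(t),\ z\in C_i(t)\},
\]
and let $R(t)=\bigcup_iR_i(t)$. The instance contains a request on $C_i(t)$ that is released at time $t$ and due in step $f_i(t)$. Only purchases at pairs of $R_i(t)$ can serve it on time.

\begin{lem}\label{lem:disjoint}
The collections $R(t)$, for $t\in\{0,\dots,2^L-1\}$, are pairwise disjoint.
\end{lem}
\begin{proof}
Suppose that $t<t'$ and $(u,z)\in R_i(t)\cap R_{i'}(t')$. Let $j$ be the highest digit in which $t$ and $t'$ differ, so that $t'_j=1$. Since $t<t'\le u\le f_i(t)$, we have $t'\in W_i(t)$, and thus $j\le i$. Now $z\in C_i(t)$ gives $z_j=\pi(t)_j$. On the other hand, $z\in C_{i'}(t')\subseteq A(t')$ and $t'_j=1$ give $z_j=\pi(t')_j$. This contradicts Proposition \ref{prop:basic}(a).
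\end{proof}

We state the next lemma in a form that will also be used in Section \ref{sec:poly}.

\begin{lem}\label{lem:count}
Let $X(u,z)\ge0$ be random variables such that $X(u,\cdot)$ is determined by the requests of $I_L$ released up to time $u$ and by coins independent of the bits $b(W)$. Let $\mu=\min_{t,i}X(R_i(t))$. Then
\[
\E\Big[\sum_{u,z}X(u,z)\Big]\ge2^L\left(1+\frac L4\right)\E[\mu].
\]
\end{lem}
\begin{proof}
Fix a step $t$. For each $i\in\{1,\dots,L\}$ with $t_i=0$, define
\[
M_i(t)=\{(u,z)\in R_{i-1}(t)\mid z_i\ne\pi(t)_i\}.
\]
For a pair $(u,z)\in M_i(t)$, the first coordinate in which $z$ differs from $\pi(t)$ is $i$. For a pair in $R_L(t)$, we have $z=\pi(t)$. These collections are therefore disjoint subsets of $R(t)$, and
\begin{equation}\label{eq:split}
X(R(t))\ge X(R_L(t))+\sum_{i\,:\,t_i=0}X(M_i(t)).
\end{equation}

Fix $i$ with $t_i=0$, and let $W=W_i(t)$. Condition on the coins and on all bits except $b(W)$. Since $A(t)_i=*$, the subcube $C_{i-1}(t)$ does not depend on $b(W)$, so $R_{i-1}(t)$ is fixed. All of its steps lie in $W_{i-1}(t)$, which is the first half of $W$. By Proposition \ref{prop:basic}(c), the values of $X$ on $R_{i-1}(t)$ are fixed as well. But $\pi(t)_i=b(W)$ is still uniform, so each pair of $R_{i-1}(t)$ belongs to $M_i(t)$ with probability $\frac12$. Removing the conditioning,
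\[
\E[X(M_i(t))]=\tfrac12\,\E[X(R_{i-1}(t))]\ge\tfrac12\,\E[\mu].
\]

Take expectations in \eqref{eq:split} and sum over $t$, using Lemma \ref{lem:disjoint}. The $2^L$ steps have $L2^{L-1}$ zero digits in total, so we obtain the lower bound $(2^L+\frac12L2^{L-1})\,\E[\mu]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
The parameters are given by the construction and Proposition \ref{prop:params}. By Lemma \ref{lem:punctual}, it suffices to bound the buying cost of a punctual algorithm. Such an algorithm has $X(R_i(t))\ge1$ for all $t$ and $i$, so $\mu\ge1$. By Lemma \ref{lem:count}, its expected buying cost is at least $2^L(1+L/4)$. Hence for some fixed choice of the bits $b(W)$, its expected cost is at least this much. By Lemma \ref{lem:opt}, $\OPT\le2^L$ for every choice.
\end{proof}

\begin{rem}
Allowing an additive constant in the competitive ratio does not affect Theorem \ref{thm:lb}. One can release many independent copies of the requests one after another, and apply Lemma \ref{lem:count} to each copy.
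\end{rem}

\section{Lower Bounds for Polynomial-Time Clairvoyant SCD}\label{sec:poly}

In this section, we prove the following two theorems. Both concern integral algorithms, and both hold for delay and for deadlines.

\begin{thm}\label{thm:nm}
There is a constant $\delta>0$ such that, unless $\NP\subseteq\BPP$, no randomized polynomial-time clairvoyant algorithm is $(\delta\log n\log m)$-competitive on all sufficiently large unit-cost set systems with $\sqrt n\le m\le n^2$.
\end{thm}

\begin{thm}\label{thm:kd}
For every $\varepsilon\in(0,1]$ there is a constant $\delta>0$ such that the following holds for all positive integers $k,\Delta$ with $k\ge\Delta^\varepsilon$. Unless $\NP\subseteq\BPP$, no randomized polynomial-time clairvoyant algorithm is $\delta\rho(k,\Delta)$-competitive on all unit-cost set systems with frequencies at most $k$ and set sizes at most $\Delta$.
\end{thm}

We rely on known hardness results for offline set cover.

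\begin{thm}[\cite{DS,CC}]\label{thm:hard}
There are constants $\delta_0>0$ and $B_0\ge2$ such that it is NP-hard to approximate unweighted set cover:
\begin{enumerate}
\item[(a)] within $\delta_0\log(n_0+m_0)$, on instances with $n_0$ elements and $m_0$ sets;
\item[(b)] within $\delta_0\log B$, on instances whose set sizes and frequencies are at most $B$, for every fixed $B\ge B_0$.
\end{enumerate}
\end{thm}

Part (a) is a weak form of the result of Dinur and Steurer \cite{DS}. Part (b) follows from a theorem of Chleb\'ik and Chleb\'ikov\'a \cite{CC}, which builds on Trevisan \cite{Tre}. It states that for an absolute constant $C$ and all sufficiently large $d$, dominating set in graphs of maximum degree $d$ is NP-hard to approximate within $\ln d-C\ln\ln d$. The closed neighborhoods of such a graph form a set system with sizes and frequencies at most $d+1$.

\subsection{The Product Instance}

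Let $G=(U,\mathcal F)$ be an unweighted set cover instance, whose smallest cover has size $\opt(G)$. We define the instance $I_L(G)$ as follows.

\framed{
\begin{enumerate}
\item The elements are the pairs $(Q,e)$, where $Q$ is a subcube and $e\in U$.
\item For every set $T(A,z)$ of $I_L$ and every $H\in\mathcal F$, there is a set $T(A,z)\times H$, with cost $1$ and label $z$.
\item Each request of $I_L$ on an element $Q$ is replaced by one request on $(Q,e)$ for every $e\in U$, with the same release time and the same deadline or delay function.
\end{enumerate}}

The instance has $3^L|U|$ elements and $4^L|\mathcal F|$ sets. If the set sizes and frequencies of $G$ are at most $B$, then $I_L(G)$ has set sizes at most $(L+1)B$ and frequencies at most $2^LB$.

\begin{lem}\label{lem:transfer}
Suppose that a polynomial-time clairvoyant algorithm is $\alpha$-competitive on the set system of $I_L(G)$. Then in time polynomial in $2^L$ and the size of $G$, we can compute a cover of $G$ which, with probability at least $\frac12$, has size at most
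\[
\frac{2\alpha}{1+L/4}\cdot\opt(G).
\]
\end{lem}
\begin{proof}
In the solution of Lemma \ref{lem:opt}, replace each purchase of a set $T$ by purchases of $T\times H$ for all $H$ in a smallest cover of $G$. This shows that $\OPT\le2^L\opt(G)$ for every choice of the bits.

Draw the bits and run the algorithm on $I_L(G)$, making it punctual as in Lemma \ref{lem:punctual}. Let $X(u,z)$ be the number of sets with label $z$ that it buys in step $u$. The requests of $I_L(G)$ up to time $u$ are determined by those of $I_L$, so Lemma \ref{lem:count} applies. It gives
\[
2^L\left(1+\frac L4\right)\E[\mu]\le\E\Big[\sum_{u,z}X(u,z)\Big]\le\alpha\cdot2^L\opt(G).
\]

Fix $t$ and $i$. For each $e\in U$, the request on $(C_i(t),e)$ that is released at time $t$ and due in step $f_i(t)$ is served by some set $T\times H$ with $e\in H$. This set is bought at a pair of $R_i(t)$. Hence the second factors of the sets bought at pairs of $R_i(t)$ form a cover of $G$, of size at most $X(R_i(t))$. We output the smallest of these $(L+1)2^L$ covers. Its size is at most $\mu$, and Markov's inequality completes the proof.
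\end{proof}

The output in Lemma \ref{lem:transfer} is always a cover, so the success probability can be amplified by keeping the best of several runs. If the resulting approximation factor is below one of the thresholds in Theorem \ref{thm:hard}, and $2^L$ is polynomial in the size of $G$, then $\NP\subseteq\BPP$.

\begin{proof}[Proof of Theorem \ref{thm:nm}]
Suppose that such an algorithm exists. Given $G$, let $s=|U|+|\mathcal F|$ and $L=\lceil\log s\rceil\le2\log s$. We may assume that $s$ is large, since bounded instances can be solved exactly. The instance $I_L(G)$ has $3^L\le n\le6^L$ and $4^L\le m\le8^L$. Thus $\sqrt n\le m\le n^2$ and $\log n\log m\le9L^2$. Lemma \ref{lem:transfer} gives, in polynomial time, an approximation factor of at most
\[
\frac{2\cdot9\delta L^2}{L/4}=72\delta L\le144\,\delta\log s.
\]
For $\delta<\delta_0/144$, Theorem \ref{thm:hard}(a) implies that $\NP\subseteq\BPP$.
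\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kd}]
Recall that $1\le\ell\le\min\{\Delta,1+\log k\}$. Choose
\[
L=\left\lfloor\frac{\ell-1}{2}\right\rfloor,\qquad B=\left\lfloor(\Delta/\ell)^{\varepsilon/2}\right\rfloor\ge1.
\]
Then $2^L\le\sqrt k$ and $B\le\Delta^{\varepsilon/2}\le\sqrt k$. Also $L+1\le\ell$ and $B\le\Delta/\ell$. Hence
\begin{equation}\label{eq:fits}
2^LB\le k\qquad\text{and}\qquad(L+1)B\le\Delta.
\end{equation}
Moreover, $L\ge(\ell-3)/2$ and $\Delta/\ell\le(2B)^{2/\varepsilon}$, which give
\[
1+\frac L4\ge\frac\ell8\qquad\text{and}\qquad\rho(k,\Delta)\le\frac{3\ell}{\varepsilon}\log2B.
\]
Fix a positive $\delta$ smaller than both $\varepsilon/(24\log2B_0)$ and $\varepsilon\delta_0/96$, and suppose that a $\delta\rho(k,\Delta)$-competitive algorithm exists.

If $B<B_0$, then $\delta\rho(k,\Delta)<\ell/8\le1+L/4$. By \eqref{eq:fits} the algorithm applies to $I_L$, which contradicts Theorem \ref{thm:lb}.

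If $B\ge B_0$, let $G$ have set sizes and frequencies at most $B$. By \eqref{eq:fits} the algorithm applies to $I_L(G)$. Lemma \ref{lem:transfer} gives an approximation factor of at most
\[
\frac{2\delta\rho(k,\Delta)}{\ell/8}\le\frac{48\delta}{\varepsilon}\log2B\le\frac{96\delta}{\varepsilon}\log B<\delta_0\log B.
\]
By Theorem \ref{thm:hard}(b), $\NP\subseteq\BPP$.
\end{proof}

\section{Network Design with Deadlines or Delay}\label{sec:nd}

In node-weighted Steiner tree with deadlines or delay, we are given a rooted graph on $\nu$ vertices, with vertex costs. The algorithm may at any time transmit a set of vertices, paying their total cost. This serves the pending requests on all vertices that the transmitted set connects to the root.

The framework of \cite{AT} is $O(\log\nu)$-competitive for this problem with an exact offline solver, and $O(\log^2\nu)$-competitive in polynomial time. The best previous unconditional lower bound was $\Omega(\log\nu/\log\log\nu)$ \cite{Tou21}. Using the standard encoding of set cover, as in \cite{AT,Tou21}, we show that both upper bounds are tight.

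\begin{cor}\label{cor:nd}
Every randomized clairvoyant algorithm for node-weighted Steiner tree with deadlines or delay has competitive ratio $\Omega(\log\nu)$. If it runs in polynomial time, its ratio is $\Omega(\log^2\nu)$, unless $\NP\subseteq\BPP$.
\end{cor}
\begin{proof}
Given a unit-cost set system, create a root of cost $0$. For each set, add a vertex of cost $1$ adjacent to the root. For each element, add a vertex of cost $0$ adjacent to the sets containing it. Then $\nu=n+m+1$.

A purchase of a set can be imitated by transmitting the root, the set and its elements, so the optimum in the graph is at most $\OPT$. Conversely, a transmission that connects an element to the root includes a set containing that element. Buying all the sets in a transmission therefore serves at least the same requests at the same cost. Thus an $\alpha$-competitive algorithm for the graph yields an $\alpha$-competitive algorithm for the set system. In Theorems \ref{thm:lb} and \ref{thm:nm}, both $\log n$ and $\log m$ are $\Theta(\log\nu)$, and the corollary follows.
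\end{proof}

\end{document}
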